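\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\geq{\geqslant}
\def\leq{\leqslant}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dist}{dist}

\title[Logarithmic lower bounds on mixing rates]{Logarithmic lower bounds on mixing rates for all surface flows with non-degenerate saddles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that locally Hamiltonian flows with non-degenerate saddles mix at most logarithmically fast. On every minimal component of every such flow there are times $t\to\infty$ and smooth observables of $C^1$ norm $O(\log t)$ whose self-correlation at time $t$ is bounded away from zero. This gives a lower bound of order $(\log t)^{-2}$ on the uniform rate of mixing. Lorenzo-Laguno obtained $(\log t)^{-2-\nu}$, $\nu>0$, for almost every flow. Our argument uses neither renormalization nor a Diophantine condition.

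We also give short, independent proofs of the two accompanying results on correlations of boxes for Arnol'd flows on $\T^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Area-preserving flows on surfaces}
Let $\M$ be a closed connected surface with an area form $\omega$. A smooth flow $(\phi_t)$ that preserves $\omega$ is \emph{locally Hamiltonian}: near each point it is the Hamiltonian flow of a smooth function $H$. A fixed point is \emph{non-degenerate} if the Hessian of $H$ is invertible there. When all fixed points are non-degenerate, $\M$ is a finite union of regions filled by periodic orbits and of \emph{minimal components}, in which every half-orbit is dense unless it converges to a fixed point (see \cite[Section 3]{KOZ}).

The basic example is the \emph{Arnol'd flow} \cite{Arn}. This is a flow on $\T^2$ with one center and one saddle, both non-degenerate, and with irrational rotation number. A saddle loop bounds a disc of periodic orbits, and the rest of the torus is a minimal component.

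\subsection{Mixing and its speed}
Let $\M'$ be a minimal component and let $\mu$ be the normalized area on it. We write
\[
\Cor_t(f,g):=\int (f\circ\phi_t)\,g\,d\mu-\int f\,d\mu\int g\,d\mu .
\]
The flow is mixing on $\M'$ if this tends to zero for all $f,g\in L^2(\mu)$.

Katok \cite{Kat} proved that suspension flows over interval exchanges are never mixing when the roof has bounded variation. Non-degenerate saddles give the roof logarithmic singularities, and then mixing can occur. Sinai--Khanin \cite{SK} established it for almost every Arnol'd flow. Over typical interval exchanges, Ulcigrai proved mixing for a roof with one asymmetric singularity \cite{Ulc07}, and absence of mixing for symmetric singularities \cite{Ulc11}. Ravotti \cite{Rav} treated typical flows with asymmetric singularities in general and obtained, for some $\sigma>0$,
\begin{equation}\label{eq:rav}
|\Cor_t(f,g)|\leq C_{f,g}(\log t)^{-\sigma}
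\end{equation}
for all $C^1$ observables supported away from the fixed points.

Lower bounds are due to Lorenzo-Laguno \cite{LL}. The main theorem there, Theorem A, states that almost every flow with asymmetric logarithmic singularities on $\M'$ admits times $t_m\to\infty$ and non-zero $f_m,g_m\in C^1(\M')$ such that, for all $\nu,C>0$ and all large $m$,
\begin{equation}\label{eq:LL}
|\Cor_{t_m}(f_m,g_m)|\geq C\,\|f_m\|_{C^1}\|g_m\|_{C^1}(\log t_m)^{-2-\nu}.
\end{equation}
Its proof uses the Zorich induction and its natural extension, a Roth-type condition, and estimates for the differential of the flow along orbits that approach the saddles.

\subsection{Main results}
We prove the following stronger statement by elementary means. Here $\|f\|_{C^1}=\|f\|_\infty+\|df\|_\infty$ for a fixed Riemannian metric.

\begin{Main}\label{thm:A}
Let $\M'$ be a minimal component of a locally Hamiltonian flow with non-degenerate fixed points. There exist $c,C>0$, times $t_m\nearrow\infty$ and smooth functions $f_m:\M\to[0,1]$ such that
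\[
\Cor_{t_m}(f_m,f_m)\geq c,\qquad \|f_m\|_{C^1}\leq C\log t_m .
\]
The $f_m$ are all supported in one compact subset of the interior of $\M'$ that contains no fixed point.
\end{Main}

In particular $\Cor_{t_m}(f_m,f_m)\geq cC^{-2}\|f_m\|_{C^1}^2(\log t_m)^{-2}$. So \eqref{eq:LL} holds with $g_m=f_m$, for every flow, whether or not the singularities are asymmetric. It also follows that \eqref{eq:rav} fails for every $\sigma>2$, whatever the constants $C_{f,g}$ (Remark \ref{rk:fixed}).

We keep the general plan of \cite{LL}. One finds times $t$ at which many points return close to their own orbit, with a delay $O(\log t)$, and tests against an observable that does not detect such a delay. The two steps are carried out differently. For the first we use Katok's argument of inducing twice \cite{Kat}, which applies to every minimal interval exchange $T$, together with a standard harmonic sum estimate (compare \cite[Section 6.1]{LL}). For the second we cut the base according to the size of
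\[
\min(x,Tx,\dots,T^{n-1}x),\qquad n\asymp\log t .
\]
Each piece consists of $O(n)$ intervals and is invariant up to measure $2/n$. The estimate behind this is the familiar monotonicity of first entrance times, as in proofs of Kac's lemma. These pieces exist for \emph{every} $n$, which is why no Roth-type condition is needed. Moreover, our observables are functions of the base coordinate times a fixed cutoff, so their $C^1$ norms can be read off directly.

The other two theorems of \cite{LL} concern indicator functions of \emph{boxes}, which are short flow boxes defined in Section \ref{sec:torus}. We reprove them as well.

\begin{Main}\label{thm:B}
For Lebesgue almost every $\alpha$, every Arnol'd flow with rotation number $\alpha$ and every box $A$ satisfy
\[
\limsup_{t\to\infty}\,|\Cor_t(\chi_A,\chi_A)|\log t>0 .
\]
\end{Main}

\begin{Main}\label{thm:C}
Let $\alpha$ be irrational, with $\dist(q\alpha,\Z)<e^{-4q^2}$ for infinitely many $q\in\mathbb N$. Then every Arnol'd flow with rotation number $\alpha$ and every box $A$ satisfy
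\[
\int_0^\infty|\Cor_t(\chi_A,\chi_A)|^2\,dt=\infty .
\]
\end{Main}

For Theorem \ref{thm:B}, the use of convexity at times just above the minimum of a Birkhoff sum comes from \cite[Sections 7--8]{LL}. We shorten the argument by differentiating the correlation in $t$. Theorem \ref{thm:C} gives the existence statement of \cite[Theorem C]{LL} by a direct Liouville argument. It covers all boxes, but requires closer rational approximations than the examples of \cite{LL}.

\subsection{Organization of the paper}
Section \ref{sec:prelim} recalls the suspension representation and states Theorem \ref{thm:susp}, the counterpart of Theorem \ref{thm:A} in that setting. Section \ref{sec:red} deduces Theorem \ref{thm:A} from it. Section \ref{sec:test} constructs the test sets, and Section \ref{sec:proof} proves Theorem \ref{thm:susp}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Sections \ref{sec:B} and \ref{sec:C}, which play no part in the proof of Theorem \ref{thm:A}.

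\section{Preliminaries and reduction to suspension flows}\label{sec:prelim}

\subsection{Interval exchange transformations}
Let $D=\{0=y_0<y_1<\dots<y_d=1\}$. An \emph{interval exchange transformation} (IET) is a bijection $T$ of $[0,1)$ that is a translation on each $[y_{i-1},y_i)$. It preserves Lebesgue measure $\lambda$. It is \emph{minimal} if all forward and backward orbits are dense.

\subsection{Suspension flows}\label{sec:susp}
We consider roof functions $\varphi\in C^1([0,1]\setminus D)$ such that
\begin{equation}\label{eq:roof}
\gamma:=\inf\varphi>0,\qquad |\varphi'(x)|\leq\frac{C_0}{\dist(x,D)} .
\end{equation}
Such a function is integrable. Put $S_k\varphi:=\sum_{j=0}^{k-1}\varphi\circ T^j$. The suspension flow acts on $X:=\{(x,s):0\leq s<\varphi(x)\}$, for $t\geq0$, by
\begin{equation}\label{eq:flow}
\phi_t(x,s)=\bigl(T^kx,\ s+t-S_k\varphi(x)\bigr),
\end{equation}
where $k$ is the largest integer with $S_k\varphi(x)\leq s+t$. Note that $0\leq k\leq(s+t)/\gamma$. We ignore the countably many $x$ whose orbit meets $D$. The flow preserves the probability measure $\mu=\kappa\,dx\,ds$, where $\kappa^{-1}=\int\varphi\,d\lambda$.

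As in \cite{LL}, we start from the classical representation of a minimal component (see \cite[Section 3.1]{Rav} and \cite[Section 4]{KOZ}). \emph{For $\M'$ as in Theorem \ref{thm:A} there is a transversal $\Sigma:[0,1]\to\M'$ whose return map is a minimal IET $T$, and whose return time $\varphi$ satisfies \eqref{eq:roof}. The map $\Phi(x,s):=\phi_s(\Sigma(x))$ is a diffeomorphism from $\{(x,s):x\notin D,\ 0<s<\varphi(x)\}$ onto an open set $\mathcal U\subset\M'$ of full measure, and it identifies the two flows and their invariant measures.} We use the same letters for corresponding objects.

We recall where the bound on $\varphi'$ comes from. In Morse coordinates, the time needed to pass a saddle along the level curve $uv=z$ is
\begin{equation}\label{eq:pass}
\tau_V(z)=\int_z^1V(u,z/u)\,\frac{du}{u},
\end{equation}
with $V$ smooth and positive. Differentiation gives $\tau_V'=O(z^{-1})$ and $\tau_V''=O(z^{-2})$. On each side of a point of $D$, the return time is a smooth function plus finitely many such terms, with $z$ proportional to $\dist(x,D)$.

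\subsection{Suspension flow version of Theorem \ref{thm:A}}
For $B\subset[0,1)$, let $\widehat B:=\{(x,s)\in X:x\in B\}$, and let $\partial B$ be the boundary of $B$ in $\R$.

\begin{theorem}\label{thm:susp}
Let $T$ be a minimal IET and let $\varphi$ satisfy \eqref{eq:roof}. There exist $c,C>0$, times $t_m\nearrow\infty$ and finite unions of intervals $B_m\subset[0,1)$ such that
\[
\Cor_{t_m}\bigl(\chi_{\widehat B_m},\chi_{\widehat B_m}\bigr)\geq c,\qquad \#\partial B_m\leq C\log t_m .
\]
\end{theorem}

\subsection{The setting of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:torus}
For an Arnol'd flow one takes $\Sigma$ to be a closed transversal. Then $Tx=x+\alpha$ on $\T=\R/\Z$, and $\varphi$ is smooth except at $0$, where it is singular on both sides. Every irrational $\alpha$ occurs, since a saddle and a center can be inserted in a small flow box of a linear flow. A \emph{box} is a set
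\[
A=I\times[a,a+\ell]\subset X,\qquad 0\leq a<a+\ell<\gamma/3,
\]
where $I\subset\T$ is an arc of positive length, possibly the whole circle.

Writing $V(u,v)=V(u,0)+V(0,v)-V(0,0)+uvV_1(u,v)$ in \eqref{eq:pass}, we see that $\tau_V(z)$ equals $V(0,0)|\log z|+z\tau_{V_1}(z)$ plus a smooth function. Hence $\tau_V''(z)=V(0,0)z^{-2}+O(z^{-1})$. With $\|x\|:=\dist(x,\Z)$, it follows that for some $b,b'>0$
\begin{equation}\label{eq:roof2}
\varphi\geq b\bigl|\log\|x\|\bigr|-b',\qquad
\frac b{\|x\|}-b'\leq|\varphi'|\leq\frac{b'}{\|x\|},\qquad
\frac b{\|x\|^2}-b'\leq\varphi''\leq\frac{b'}{\|x\|^2}.
\end{equation}

\subsection{Notation}
The constants implicit in $O(\cdot)$, $\lesssim$, $\gtrsim$ and $\asymp$ may depend on the flow and on the box, but never on a parameter that tends to infinity.

\section{Reduction of Theorem \ref{thm:A} to Theorem \ref{thm:susp}}\label{sec:red}

\begin{proof}[Proof of Theorem \ref{thm:A}]
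Take $c,C,t_m,B_m$ from Theorem \ref{thm:susp} and put $\eps:=c/16$. We make two choices that do not depend on $m$. First, let $\zeta\in C_c^\infty(\mathcal U)$ satisfy $0\leq\zeta\leq1$ and $\int(1-\zeta)\,d\mu\leq\eps$. Second, since $\varphi$ is integrable, we can fix $\theta>0$ such that $\lambda(Y)\leq2\theta$ implies $\mu(\widehat Y)\leq\eps$.

Let $u_m:\R\to[0,1]$ be the standard mollification of $\chi_{B_m}$ at scale $\theta/(C\log t_m)$. Then $\|u_m'\|_\infty\lesssim\log t_m$, and $u_m=\chi_{B_m}$ outside a set of length at most $2\theta$. The base coordinate $x$ is a smooth function on $\mathcal U$. Define
\[
f_m:=\zeta\cdot(u_m\circ x),
\]
extended by zero to $\M$. Since $dx$ is bounded on the fixed compact set $\operatorname{supp}\zeta$, we have $\|f_m\|_{C^1}\lesssim\log t_m$.

By our two choices, $\|f_m-\chi_{\widehat B_m}\|_{L^1(\mu)}\leq2\eps$. For functions $f,g$ with values in $[0,1]$ one has $|\Cor_t(f,f)-\Cor_t(g,g)|\leq4\|f-g\|_{L^1(\mu)}$. Therefore $\Cor_{t_m}(f_m,f_m)\geq c-8\eps=c/2$.
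\end{proof}

\begin{remark}\label{rk:fixed}
The $C^1$ functions vanishing outside $\operatorname{supp}\zeta$ form a Banach space. By Theorem \ref{thm:A}, the symmetric bilinear forms
\[
(\log t_m)^2(\log\log t_m)\bigl(\Cor_{t_m}(f,g)+\Cor_{t_m}(g,f)\bigr)
\]
have unbounded norms on it. By the Banach--Steinhaus theorem they are unbounded on some pair $(f,g)$, and by polarization we may take $g=f$. This single observable satisfies $\limsup_{t\to\infty}(\log t)^{2+\nu}|\Cor_t(f,f)|=\infty$ for every $\nu>0$.
\end{remark}

\section{Construction of the test sets}\label{sec:test}

\begin{lemma}\label{lem:sets}
For all integers $R,n\geq1$ there is a partition of $[0,1)$ into $R$ sets $B$, each a finite union of intervals, such that
\[
\mu(\widehat B)=\frac1R,\qquad \#\partial B\leq(d+3)n,\qquad \lambda(B\setminus T^{-1}B)\leq\frac2n .
\]
\end{lemma}

\begin{proof}
For $0\leq r\leq1$ let
\[
U_r:=\bigcup_{j=0}^{n-1}T^{-j}[0,r).
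\]
These sets increase from $\emptyset$ to $[0,1)$, and $\lambda(U_{r'}\setminus U_r)\leq n(r'-r)$ for $r<r'$. So $\mu(\widehat U_r)$ is continuous in $r$, and we can choose $0=r_0<\dots<r_R=1$ with $\mu(\widehat U_{r_i})=i/R$. The sets of the partition are $B=U_{r_i}\setminus U_{r_{i-1}}$, $1\leq i\leq R$.

Cut $[0,1)$ at the points $x$ such that $T^jx\in D\cup\{r_{i-1},r_i\}$ for some $0\leq j<n$. There are at most $(d+2)n$ of them. On each remaining interval, each of these $T^j$ is a translation whose image avoids $r_{i-1}$ and $r_i$, so $\chi_B$ is constant there. Allowing for the point $1$, this gives the bound on $\#\partial B$.

Fix $r$, and let $Z_j$ be the set of points that first enter $[0,r)$ at time $j\geq0$. The $Z_j$ are disjoint and $TZ_{j+1}\subset Z_j$. Their measures are therefore non-increasing, and $\lambda(Z_n)\leq1/n$. Since $T^{-1}U_r\setminus U_r=Z_n$ and $T$ preserves $\lambda$,
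\[
\lambda(U_r\setminus T^{-1}U_r)=\lambda(T^{-1}U_r\setminus U_r)\leq1/n .
\]
Finally, $B\setminus T^{-1}B\subset(U_{r_i}\setminus T^{-1}U_{r_i})\cup(T^{-1}U_{r_{i-1}}\setminus U_{r_{i-1}})$.
\end{proof}

\section{Proof of Theorem \ref{thm:susp}}\label{sec:proof}

We call $(I,h)$ a \emph{tower} if $I$ is an open interval and the sets $T^jI$, $0\leq j<h$, are pairwise disjoint and do not meet $D$. In that case $h\lambda(I)\leq1$, and $T^j$ is a translation on $I$ for $0\leq j\leq h$. We write $I^*$ for the open middle third of $I$, and we set $K:=d+2$.

\subsection{Towers and Birkhoff sums}
The first lemma is classical \cite[Lemma 2]{Kat}. We include the proof.

\begin{lemma}\label{lem:induce}
Let $J$ be an open interval with closure in $(0,1)$. Up to finitely many points, $J$ is a disjoint union of at most $K$ open intervals $I$, each the base of a tower $(I,h_I)$ with $T^{h_I}I\subset J$. Moreover, $\sum_I h_I\lambda(I)\geq1$.
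\end{lemma}

\begin{proof}
For each $y\in\{y_1,\dots,y_{d-1}\}\cup\partial J$, mark the first of the points $y,T^{-1}y,T^{-2}y,\dots$ that lies in $J$. The marked points cut $J$ into at most $K$ open intervals. Let $I$ be one of them, and let $h=h_I\geq1$ be the least integer such that $T^hI$ meets $J$. By the choice of $h$, the sets $T^jI$, $0\leq j<h$, are pairwise disjoint.

If $T^jI$ contained one of $y_1,\dots,y_{d-1}$ for some $j<h$, or if $T^hI$ contained a point of $\partial J$, the corresponding marked point would lie in $I$. This is impossible. So, inductively, $T^jI$ is an open subinterval of $(0,1)$ for $j\leq h$, the pair $(I,h)$ is a tower, and $T^hI\subset J$. Every backward orbit meets $J$, so these towers cover $[0,1)$ up to a countable set.
\end{proof}

\begin{lemma}\label{lem:osc}
Let $C_1:=2C_0(d+1)$. If $(I,h)$ is a tower, then
\[
|S_j\varphi(x)-S_j\varphi(x')|\leq C_1(1+\log h)\qquad\text{for all }x,x'\in I^*,\ 0\leq j\leq h .
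\]
\end{lemma}

\begin{proof}
For $z\in I^*$, the points $T^iz$, $0\leq i<h$, are at least $\lambda(I)$ apart from each other and at least $\lambda(I)/3$ away from $D$. By \eqref{eq:roof},
\[
|(S_j\varphi)'(z)|\leq C_0\sum_{y\in D}\sum_{i=0}^{h-1}\frac1{|T^iz-y|}
\leq 2C_0(d+1)\sum_{k=1}^h\frac{3}{k\lambda(I)}\leq\frac{3C_1(1+\log h)}{\lambda(I)} .
\]
Integrate between $x$ and $x'$.
\end{proof}

\subsection{Choice of the times}
We now follow Katok's construction \cite{Kat}, passing to middle thirds in order to stay away from the singularities.

\begin{proposition}\label{prop:rigid}
Let $c_0:=1/(9K^2)$. There are arbitrarily large integers $h$ for which one can find $t\geq\gamma h$ and $E\subset[0,1)$ with $\lambda(E)\geq c_0$ such that, for all $x\in E$,
\[
|T^hx-x|\leq K/h,\qquad 0\leq t-S_h\varphi(x)\leq4C_1(1+\log h).
\]
\end{proposition}

\begin{proof}
Applying Lemma \ref{lem:induce} to a short interval $J$, we get a tower $(I_0,h_0)$ with $I_0\subset J$ and $h_0\lambda(I_0)\geq1/K$. Applying it again to $I_0^*$, we get a tower $(I_1,h)$ with
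\[
I_1\cup T^hI_1\subset I_0^*,\qquad \lambda(I_1)\geq\lambda(I_0^*)/K .
\]
No point of $I_0$ returns to $I_0$ before time $h_0$. So $h\geq h_0\geq1/(K\lambda(J))$, which is as large as we wish. Let
\[
E:=\bigcup_{j=0}^{h_0-1}T^jI_1^*,\qquad\text{so that}\qquad
\lambda(E)=\frac{h_0\lambda(I_1)}3\geq\frac{h_0\lambda(I_0)}{9K}\geq c_0 .
\]

Take $x=T^jy\in E$, with $y\in I_1^*$ and $0\leq j<h_0$. Both $y$ and $T^hy$ lie in $I_0^*$, where $T^j$ is a translation. Hence
\[
|T^hx-x|=|T^hy-y|\leq\lambda(I_0^*)\leq K\lambda(I_1)\leq K/h .
\]
Next, splitting $S_{h+j}\varphi(y)$ in two ways gives
\[
S_h\varphi(x)=S_h\varphi(y)+\bigl(S_j\varphi(T^hy)-S_j\varphi(y)\bigr).
\]
Let $z$ be the midpoint of $I_1$. Apply Lemma \ref{lem:osc} to the first term with the tower $(I_1,h)$, and to the bracket with the tower $(I_0,h_0)$. This yields $|S_h\varphi(x)-S_h\varphi(z)|\leq2C_1(1+\log h)$. So $t:=S_h\varphi(z)+2C_1(1+\log h)$ has the required properties.
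\end{proof}

\subsection{Lower bound on the self-correlation}

\begin{proof}[Proof of Theorem \ref{thm:susp}]
Fix an integer $R\geq4/(\kappa\gamma c_0)$. Take $h,t,E$ from Proposition \ref{prop:rigid}, with $h$ large, and set
\[
L:=\bigl\lceil1+4C_1(1+\log h)/\gamma\bigr\rceil,\qquad n:=\lceil8RL/c_0\rceil=O(\log h).
\]
One of the $R$ sets $B$ of Lemma \ref{lem:sets} satisfies $\lambda(E\cap B)\geq c_0/R$. Let
\[
G:=\{x\in E\cap B:\ T^{h+k}x\in B\ \text{ for all }0\leq k\leq L\}.
\]
If $x\in(E\cap B)\setminus G$, then either $T^hx\notin B$, which forces $\dist(x,\partial B)\leq K/h$, or $T^{h+k}x\in B\setminus T^{-1}B$ for some $0\leq k<L$. Thus, for large $h$,
\[
\lambda(G)\geq\frac{c_0}R-\frac{2K(d+3)n}{h}-\frac{2L}n\geq\frac{c_0}{2R}.
\]

For $x\in G$ and $0\leq s<\gamma$ we have
\[
\phi_t(x,s)=\phi_{s'}(T^hx,0),\qquad s':=s+t-S_h\varphi(x)\in[0,\gamma L].
\]
By \eqref{eq:flow}, the base coordinate of this point is $T^{h+k}x$ for some $0\leq k\leq L$, and so it belongs to $B$. Hence $G\times[0,\gamma)\subset\widehat B\cap\phi_{-t}\widehat B$, and
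\[
\Cor_t\bigl(\chi_{\widehat B},\chi_{\widehat B}\bigr)\geq\frac{\kappa\gamma c_0}{2R}-\frac1{R^2}\geq\frac1{R^2}.
\]
Since $t\geq\gamma h$, we also have $\#\partial B\leq(d+3)n=O(\log t)$. Letting $h\to\infty$ along a suitable sequence finishes the proof of Theorem \ref{thm:susp}, and with it that of Theorem \ref{thm:A}.
\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

Khinchin's theorem \cite{Khi} states that, if $q\psi(q)$ is non-increasing and $\sum\psi(q)=\infty$, then for almost every $\alpha$ the inequality $|q\alpha-p|<\psi(q)$ has infinitely many solutions. Taking $\psi(q)=(q\log q\log\log q)^{-1}$, we obtain for almost every $\alpha$ a sequence of reduced fractions $p/q$, $q\to\infty$, with
\[
\beta:=|q\alpha-p|=o\bigl((q\log q)^{-1}\bigr).
\]
Throughout this section $q$ is a large denominator from this sequence.

\subsection{Bounds on the Birkhoff sums}
A \emph{$k$-cell} is a component of $\T\setminus\{-i\alpha:0\leq i<k\}$. For $0\leq i<q$, the point $i\alpha$ is within $\beta$ of $ip/q$, so the $q$-cells have length $(1+o(1))/q$. Put
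\[
F:=S_q\varphi,\qquad t_*:=\min F,\qquad r(x):=\min_{0\leq i<q}\|x+i\alpha\|\leq1/q,\qquad N:=\lceil\log^3q\rceil .
\]
The points $x+i\alpha$, $0\leq i<q$, are $1/(2q)$-separated. If we omit the one closest to $0$, the sums of $\|x+i\alpha\|^{-1}$ and of $\|x+i\alpha\|^{-2}$ over the others are $O(q\log q)$ and $O(q^2)$, respectively. So \eqref{eq:roof2} gives
\begin{equation}\label{eq:F}
b/r-O(q\log q)\leq|F'|\leq b'/r+O(q\log q),\qquad F''\asymp r^{-2}.
\end{equation}
In particular, on each $q$-cell $F$ is strictly convex and tends to $\infty$ at both ends.

\begin{lemma}\label{lem:min}
The minimum point $y$ of $F$ on any $q$-cell satisfies $r(y)\gtrsim(q\log q)^{-1}$ and $F(y)=t_*+o(1)$, uniformly in the cell. Moreover, $\lambda\{F\geq t_*+\gamma N\}\leq2/\log^2q$.
\end{lemma}

\begin{proof}
The first claim follows from $F'(y)=0$ and \eqref{eq:F}. Now let $F(y)=t_*$. Since $\beta=o(r(y))$, each $q$-cell contains one of the points $y+j/q$. The sets $\{y+j/q+i\alpha\}_{0\leq i<q}$ and $\{y+i\alpha\}_{0\leq i<q}$ can be matched so that paired points are within $2\beta$ of each other. By the mean value theorem,
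\[
|F(y+j/q)-t_*|\lesssim\beta\sum_{i=0}^{q-1}\|y+i\alpha\|^{-1}\lesssim\beta q\log q=o(1).
\]
This proves the second claim. Finally, if $r(x)\geq(q\log^2q)^{-1}$, then convexity and \eqref{eq:F} give $F(x)\leq t_*+o(1)+2|F'(x)|/q=t_*+O(\log^2q)$. The remaining points have measure at most $2/\log^2q$.
\end{proof}

\subsection{Computation of the correlations}
Let $A=I\times[a,a+\ell]$ be a box and let $I_k:=I\cap(I-k\alpha)$. By \eqref{eq:flow}, for $t>\ell$,
\[
\mu(A\cap\phi_{-t}A)=\kappa\sum_{k\geq0}\int_{I_k}\max\bigl(\ell-|t-S_k\varphi(x)|,0\bigr)\,dx .
\]
This is a locally Lipschitz function of $t$. For almost every $t$, its derivative is $\kappa\sum_k\Delta_k(I_k)$, where
\[
\Delta_k(Y):=\lambda\{x\in Y:t<S_k\varphi(x)\leq t+\ell\}-\lambda\{x\in Y:t-\ell<S_k\varphi(x)\leq t\}.
\]
We estimate the derivative for $t\in[t_*+2\gamma/5,\,t_*+3\gamma/5]$. For such $t$ we have $t+\ell<t_*+\gamma$ and $t-\ell>t_*+\gamma/15$. By Lemma \ref{lem:min}, the minimum of $F$ on every $q$-cell is below $t-\ell$.

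\smallskip
\emph{The terms $k>q$.} These vanish, since $S_k\varphi\geq t_*+\gamma$.

\smallskip
\emph{The terms $k<q-N$.} A point $x$ that contributes to one of them has $F(x)\geq t_*+\gamma N$. It contributes to only one, because $2\ell<\gamma$. By Lemma \ref{lem:min}, their sum is at most $2/\log^2q$.

\smallskip
\emph{The terms $q-N\leq k\leq q$.} A $k$-cell $Y$ is made of at most $N+1$ of the $q$-cells, so $\lambda(Y)\leq2(N+1)/q$. On $Y$, \eqref{eq:roof2} gives $(S_k\varphi)''\geq bq^2/(N+1)^2-b'q>0$. Also, $S_k\varphi\leq F$, so the minimum of $S_k\varphi$ on $Y$ is below $t-\ell$. The length $w(s):=\lambda\{x\in Y:S_k\varphi(x)\leq s\}$ of the sublevel sets of a convex function is concave above the minimum. Therefore
\begin{equation}\label{eq:concave}
\Delta_k(Y)=w(t+\ell)-2w(t)+w(t-\ell)\leq0 .
\end{equation}
For each $k$, at most four cells meet $I_k$ without being contained in it. Summed over $k$, these contribute $O(N^2/q)$.

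\smallskip
\emph{The gain at $k=q$.} At least $\lambda(I)q/2$ of the $q$-cells are contained in $I_q$. Let $Y$ be one of them, with minimum point $y$, and put $\rho:=r(y)$. Write $w=w_1+w_2$, where $w_1(s)$ and $w_2(s)$ are the distances from $y$ to the two solutions of $F=s$ in $Y$, and $w_1$ refers to the side of the endpoint nearest to $y$. Both functions are concave, and $w_1''(F(x))=-F''(x)/|F'(x)|^3$ for $x$ on that side. There $r(x)$ is the distance to the endpoint, and integrating $F''\asymp r^{-2}$ from $y$ gives
\[
|F'|\asymp\frac1r-\frac1\rho,\qquad F-F(y)\gtrsim\log\frac\rho r-1 .
\]
Where $F\leq t+\ell$ we have $F-F(y)\leq\gamma$, hence $r\gtrsim\rho$. Thus $-w_1''\gtrsim r\gtrsim(q\log q)^{-1}$ on $[t-\ell,t+\ell]$, and \eqref{eq:concave} improves to $-\Delta_q(Y)\gtrsim(q\log q)^{-1}$.

\smallskip
Adding up, we find $c>0$ such that, for all large $q$,
\[
\frac d{dt}\Cor_t(\chi_A,\chi_A)\leq-\frac c{\log q}
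\]
almost everywhere on an interval of length $\gamma/5$. At one of its endpoints $t$ we must have $|\Cor_t(\chi_A,\chi_A)|\geq c\gamma/(10\log q)$. Since $t\geq t_*\geq\gamma q$, Theorem \ref{thm:B} follows. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

Let $q$ be large with $\|q\alpha\|<e^{-4q^2}$. Put $\rho:=e^{-q^2}$ and $\tau:=\rho^{-3}$. If $0<x<\rho$ and $0\leq k\leq\tau$, then $\|x+kq\alpha\|\leq2\rho$, so $\varphi(x+kq\alpha)\gtrsim q^2$ by \eqref{eq:roof2}. Hence $S_{kq}\varphi(x)\gtrsim kq^2$ for these $k$. It follows that an orbit starting in $Z:=(0,\rho)\times[0,\gamma)$ crosses the base only $O(\tau/q)$ times up to time $\tau$. Between consecutive crossings it spends time at most $\gamma$ in $A$. So the average
\[
g:=\frac1\tau\int_0^\tau\chi_A\circ\phi_s\,ds
\]
satisfies $g=O(1/q)$ on $Z$, and in particular $g\leq\mu(A)/2$ there. Expanding the square and using the Cauchy--Schwarz inequality,
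\[
\frac{\kappa\gamma\rho\,\mu(A)^2}4\leq\|g-\mu(A)\|_{L^2(\mu)}^2\leq\frac2\tau\int_0^\tau|\Cor_s(\chi_A,\chi_A)|\,ds
\leq2\rho^{3/2}\Bigl(\int_0^\infty|\Cor_s(\chi_A,\chi_A)|^2ds\Bigr)^{1/2}.
\]
Since $\rho$ can be arbitrarily small, the last integral is infinite. \qed

\end{document}
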